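\documentclass[onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\oC}{\overline{C}}
\newcommand{\uC}{\underline{C}}

\begin{document}
\title{The Sum-Capacity of the $K$-User Y-Channel\\ Within a Gap Independent of $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A network is studied in which $K$ users exchange private messages through one Gaussian relay, and each user may adapt its input to what it has received. Its sum-capacity was known within $2\log_2(K-1)$ bits. Here it is characterized within $1.78$ bits, and within a factor of 4, for every $K$, all reciprocal channel gains and all transmit powers. The gap is 1 bit if the two strongest users have equal gains, or if the encoders do not adapt. The coding scheme is non-adaptive, so adaptation gains less than $1.78$ bits however many users there are. The converse replaces the downlink outputs by a single auxiliary output, through a coupling built from monotone transport. The same coupling bounds the feedback sum-capacity of the Gaussian broadcast channel uniformly in the number of receivers.
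\end{abstract}

\begin{IEEEkeywords}
Multi-way relaying, sum-capacity, constant gap, feedback, optimal transport.
\end{IEEEkeywords}

\section{Introduction}
Two users who exchange messages through a relay can share one signal space, because the relay only has to forward the sum of their messages. With lattice codes, this idea comes within half a bit per user of the capacity of the bi-directional relay channel \cite{Wilson,Nam}. The three-user version, with a private message for every ordered pair of users, is known as the Y-channel \cite{Lee}.

Chaaban, Sezgin and Avestimehr \cite{CSA} determined the sum-capacity of the single-antenna Y-channel within 2 bits and within a factor of 4. They obtained a gap of 1 bit for symmetric gains and for non-adaptive encoders. For $K$ users (the star channel), their gap is $2\log_2(K-1)$ bits. The three-user capacity region was later found within $7/6$ bits per dimension \cite{CS}. To our knowledge, the sum-capacity gaps of \cite{CSA} have not been improved.

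The upper bound of \cite{CSA} grows with $K$ because it lets $K-1$ receivers pool their outputs and $K-1$ transmitters beamform. These gains are not easy to rule out. When the encoders adapt, each direction of the network is a feedback link for the other, and feedback does produce unbounded power gains in Gaussian broadcast and multiple-access channels with many users \cite{LQG,Kramer}. For a two-way network with one base station and two users, adaptation is known to be worth at most half a bit per direction \cite{CD}.

\subsection{Main Contribution}
We remove the dependence on $K$. Let $s_1\ge s_2$ be the two largest signal-to-noise ratios (SNRs), let $s_\Sigma$ be the sum of all SNRs except $s_1$, and let $C(x)=\frac12\log(1+x)$. Up to a universal constant, the sum-capacity is
\begin{equation}\label{C0}
C_0=C(s_2)+C(\min\{s_1,s_\Sigma\}).
\end{equation}

\subsubsection{Upper Bounds}
We introduce one auxiliary receiver, slightly better than user 2, and show that each weaker user can simulate its output from the auxiliary output and almost independent noise (Lemma~\ref{L:couple}). The total error of these simulations is bounded by the information about the noises that the relay forwards. This information is then charged against the data rate, and so is the correlation needed for beamforming.

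Auxiliary receivers are an established converse tool \cite{GN}, and charging for correlation follows the dependence-balance idea of \cite{HW,SGK}. Our one-dimensional transport estimate comes from Talagrand's argument \cite{Tal}. It is an entropic form of Gaussian reverse hypercontractivity \cite{Borell}, and close relatives were applied to the primitive relay channel in \cite{LO,BWO}. The new steps are the causal coupling for systems with feedback and the joint accounting of uplink and downlink.

\subsubsection{Lower Bounds}
The two strongest users exchange lattice codewords, as in \cite{CSA}. In a second layer, users $2,\dots,K$ spend their remaining power on messages for user 1. Layering of this kind is standard \cite{Sezgin,CS}.

\subsubsection{Assessment}
The bounds differ by at most $\frac12\log_2(32/e)<1.78$ bits and by at most a factor of 4 (Theorem~\ref{T:main}). This improves the additive gap of \cite{CSA} for every $K\ge3$, and extends its multiplicative gap and its 1-bit gaps from three users to all $K$.

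Section~\ref{S:model} describes the model. Sections~\ref{S:upper} and~\ref{S:lower} give the bounds, and Section~\ref{S:gap} compares them. Section~\ref{S:restr} treats non-adaptive encoders, and Section~\ref{S:ext} the broadcast channel with feedback.

Logarithms are natural and rates are in nats unless bits are specified. We write $X^i=(X_1,\dots,X_i)$, and a signal without a time index is the whole sequence of length $n$. The symbol $\epsilon_n$ denotes any term that vanishes as $n\to\infty$.

\section{System Model}\label{S:model}
There are $K\ge2$ users and one relay, all full-duplex. For $j\neq k$, user $j$ has a message $M_{jk}$ of rate $R_{jk}$ for user $k$. The messages are uniform and independent. We write $M_k$ for the messages originating at user $k$, $M$ for all messages, and $R_\Sigma=\sum_{j\ne k}R_{jk}$. At time $i$, the relay and user $k$ receive
\[
Y_{ri}=\sum_{k=1}^K h_kX_{ki}+Z_{ri},\qquad Y_{ki}=g_kX_{ri}+Z_{ki},
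\]
where all noises are independent $\mathcal N(0,1)$ variables. Every node satisfies $\frac1n\sum_i\E[X_i^2]\le P$.

The relay input $X_{ri}$ is a function of $Y_r^{i-1}$. In the \emph{non-restricted} channel, $X_{ki}$ is a function of $(M_k,Y_k^{i-1})$. In the \emph{restricted} channel, it is a function of $M_k$ alone. User $k$ decodes its incoming messages from $(M_k,Y_k)$. The suprema of the sum-rates achievable with vanishing average error probability are $C_N$ and $C_R$, respectively, and $C_R\le C_N$.

Label the users so that $g_1^2\ge\dots\ge g_K^2$, and put
\[
\K=\{2,\dots,K\},\qquad s_1=g_1^2P,\qquad s_2=g_2^2P,\qquad s_\Sigma=\sum_{k\in\K}h_k^2P .
\]
We write $Z_\K=(Z_k)_{k\in\K}$. The model of \cite{CSA} is the reciprocal case $g_k=h_k$. Our upper bounds hold for arbitrary gains. The lower bounds and the gaps need only
\begin{equation}\label{cond}
\min\{h_1^2,h_2^2\}\ge g_2^2,
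\end{equation}
which holds in the reciprocal case and implies $s_\Sigma\ge s_2$. We take $s_2>0$. The case $s_2=0$ follows by a limit, since the converse proofs remain valid when $s_1$ and $s_2$ are replaced by larger numbers.

\section{The Non-restricted Channel: Upper Bounds}\label{S:upper}
\subsection{An Auxiliary Receiver}
We begin with two general lemmas. The first is a form of Shearer's inequality \cite{Shearer}.

\begin{lemma}\label{L:shearer}
Let $(M_e)_{e\in E}$ be independent and discrete, and let $V$ be any random variable. Suppose that every $e$ lies in at most two of the sets $E_1,\dots,E_m\subseteq E$, and let $F$ consist of the elements that lie in two. Then
\[
\sum_kI(M_{E_k};V)\le I(M_E;V)+I(M_F;V).
\]
\end{lemma}
\begin{IEEEproof}
Order $E$ with $F$ first, and let $\iota_e=I(M_e;V|(M_f)_{f<e})$. The chain rule and independence give $I(M_{E_k};V)\le\sum_{e\in E_k}\iota_e$. Moreover, $\sum_{e\in E}\iota_e=I(M_E;V)$ and $\sum_{e\in F}\iota_e=I(M_F;V)$.
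\end{IEEEproof}

Suppose that a real variable $Y$ has a positive conditional density given $V$, with conditional distribution function $F(\cdot|V)$. Its \emph{Gaussianization} given $V$ is $G=\Phi^{-1}(F(Y|V))$, where $\Phi$ is the standard normal distribution function. This variable is $\mathcal N(0,1)$ and independent of $V$.

\begin{lemma}\label{L:transport}
Suppose also that $\E[Y^2]$ and $h(Y|V)$ are finite.
\begin{enumerate}
\item[(a)] We have $h(Y|V)\le\frac12\log(2\pi e)+\log\E[GY]$.
\item[(b)] Let $Y\sim\mathcal N(0,1)$, $\sigma^2<1$, and $B=\sigma G+\sqrt{1-\sigma^2}\,N$, where $N\sim\mathcal N(0,1)$ is independent of $(Y,V)$. Then $B\sim\mathcal N(0,1)$ is independent of $V$, and
\[
I(Y-\sigma B;B,V)\le\frac{I(Y;V)}{1-\sigma^2}.
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{A:transport}.
\end{IEEEproof}

Now fix a code. Its history up to time $i$ is $H_i=(M,Z_r^i,Z_1^i,\dots,Z_K^i)$, with $H_0=M$. All inputs at time $i$ are functions of $H_{i-1}$. For $\tau>0$, the auxiliary receiver observes
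\[
T_i=X_{ri}+\tau B_i,
\]
where the $B_i$ are i.i.d.\ $\mathcal N(0,1)$ and independent of everything else. Let $U=(T,\Gamma)$. Here $\Gamma$ is either absent, or is a function of $H_n$ plus independent white Gaussian noise, with $I(H_n;U)<\infty$. Define
\[
J_k(U)=\sum_{i=1}^nI(Z_{ki};U,H_{i-1})\quad(k=r,1,\dots,K),\qquad J(U)=\sum_{k\in\K}J_k(U).
\]
The noises at time $i$ are independent of each other and of $H_{i-1}$. Hence the chain rule gives
\begin{equation}\label{budget}
I(M;U)+J_r(U)+\sum_{k=1}^KJ_k(U)\le I(H_n;U).
\end{equation}
The power constraint gives
\begin{equation}\label{Tcap}
I(H_n;T)\le\sum_i[h(T_i)-h(\tau B_i)]\le nC(P/\tau^2).
\end{equation}

We call the law just described the \emph{true law}. The next lemma is the key step. It couples $T$ with the system in a different way for each user.

\begin{lemma}\label{L:couple}
Let $0<p<1$ and $\tau^2g_k^2\le1-p$. There is a joint law $\mathsf P_k$ of $(H_n,T,\Gamma)$ under which
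\begin{enumerate}
\item[(i)] the pairs $(H_n,\Gamma)$ and $(M,U)$ each have their true law;
\item[(ii)] the sequence $W_k=Y_k-g_kT$ satisfies $I_k(W_k;M,U)\le J_k(U)/p$.
\end{enumerate}
Here $I_k$ denotes mutual information under $\mathsf P_k$, while $J_k(U)$ is computed under the true law.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{A:couple}.
\end{IEEEproof}

\begin{lemma}\label{L:fano}
In the setting of Lemma~\ref{L:couple}, let $\Delta_k=I_k(M_k,W_k;U)$. If $M_\A$ is a set of messages intended for user $k$, of total rate $R_\A$, then
\[
n(R_\A-\epsilon_n)+\Delta_k\le I(M_k,M_\A;U)+J_k(U)/p .
\]
\end{lemma}
\begin{IEEEproof}
Under $\mathsf P_k$, the pair $(M,Y_k)$ has its true law and $Y_k=g_kT+W_k$. Fano's inequality therefore gives $n(R_\A-\epsilon_n)\le I_k(M_\A;U,W_k|M_k)$. By the chain rule,
\begin{align*}
I_k(M_\A;U,W_k|M_k)+\Delta_k&=I_k(M_\A;W_k|M_k)+I_k(M_k,M_\A,W_k;U)\\
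&=I_k(M_k,M_\A;U)+I_k(W_k;M_\A,U|M_k).
\end{align*}
By (i), the first term takes its true value. By (ii), the second is at most $J_k(U)/p$.
\end{IEEEproof}

\subsection{Downlink Bounds}
With $p=\frac12$, Lemma~\ref{L:fano} counts the information about the noises twice. Lemma~\ref{L:shearer} counts every message twice as well, once at its source and once at its destination. Both can therefore be paid from the single budget \eqref{budget}.

\begin{lemma}\label{L:down}
The sum-capacity $C_N$ is at most each of
\[
\oC_1=2C(2s_1),\qquad \oC_2=C(2s_2)+C(s_1+2s_2).
\]
\end{lemma}
\begin{IEEEproof}
Take $U=T$ and $p=\frac12$. Let $M_{E_k}$ be the messages sent or requested by user $k$. By Lemma~\ref{L:shearer}, $\sum_{k=1}^KI(M_{E_k};T)\le2I(M;T)$.

For $\oC_1$, let $\tau^2=P/(2s_1)$ and apply Lemma~\ref{L:fano} to all incoming messages of every user. By \eqref{budget} and \eqref{Tcap},
\[
n(R_\Sigma-\epsilon_n)\le2I(M;T)+2\sum_{k=1}^KJ_k(T)\le2nC(2s_1).
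\]

For $\oC_2$, let $\tau^2=P/(2s_2)$ and apply Lemma~\ref{L:fano} only to $k\in\K$. For user 1, Fano's inequality gives
\[
n\Big(\sum_{j\in\K}R_{j1}-\epsilon_n\Big)\le I(M_{E_1};T,Y_1)\le I(M_{E_1};T)+I(M;Y_1|T).
\]
Adding the $K$ inequalities,
\[
n(R_\Sigma-\epsilon_n)\le[I(M;T)+J(T)]+[I(M;T,Y_1)+J(T)].
\]
The first bracket is at most $nC(2s_2)$. For the second, note that $H_{i-1}$ can be computed recursively from $(M,Z_r,Y_1,Z_\K^{i-1})$. Hence
\[
J(T)\le\sum_iI(Z_{\K i};T,Y_1,M,Z_r,Z_\K^{i-1})=I(Z_\K;T,Y_1|M,Z_r).
\]
The input $X_{ri}$ is determined by $(M,Z_r,Z_\K,Y_1^{i-1})$. So the second bracket is at most
\[
I(M,Z_r,Z_\K;T,Y_1)\le\sum_i[h(T_i,Y_{1i})-h(\tau B_i,Z_{1i})]\le nC(s_1+2s_2),
\]
by the Gaussian bound for a channel with one input and two outputs.
\end{IEEEproof}

\subsection{Joint Uplink--Downlink Bounds}
If user 1 is very strong, the traffic towards it is limited by the uplink. To capture this, collect what user 1 and the relay know together:
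\[
V_i=(M_1,Z_1^n,Y_r^i),\qquad V=V_n,\qquad A=I\big((M_k,Z_k)_{k\in\K};V\big).
\]
The inputs $X_{ri}$ and $X_{1i}$ are functions of $V_{i-1}$.

\begin{lemma}\label{L:joint}
Let $\tau^2=P/(3s_2)$ and $p=\frac23$. Let $\Gamma$ be absent, or a function of $V$ plus independent white Gaussian noise. Then
\begin{equation}\label{joint}
n(R_\Sigma-\epsilon_n)\le I(H_n;U)+A-J_r(U)-\sum_{k\in\K}\Delta_k .
\end{equation}
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{A:joint}.
\end{IEEEproof}

Beamforming can increase $A$, but only if the users' inputs are correlated with the part of $Y_{ri}$ that $V_{i-1}$ does not predict. If $\Gamma$ is a noisy copy of that part, the correlation appears in the terms $\Delta_k$. The gain is logarithmic in the total squared correlation, and the cost is linear in it. This leads to the first bound of the next lemma.

\begin{lemma}\label{L:up}
The sum-capacity $C_N$ is at most each of
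\[
\oC_3=C(3s_2)+C(s_\Sigma)+\tfrac12\log\tfrac4e,\qquad \oC_4=C(3s_2)+\sum_{k\in\K}C(h_k^2P).
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{A:up}.
\end{IEEEproof}

Lemmas~\ref{L:down} and~\ref{L:up} together give the converse.

\begin{theorem}\label{T:upper}
For every $K\ge2$ and all gains, $C_N\le\oC_N\triangleq\min\{\oC_1,\oC_2,\oC_3,\oC_4\}$.
\end{theorem}

\section{Transmission Schemes and Lower Bounds}\label{S:lower}
Both schemes use restricted encoders. The relay forwards in each block what it decoded in the previous block, at a rate loss that vanishes with the number of blocks.

\subsection{Decode-and-Forward}
Let the users in $\K$ send messages to user 1 only. The relay decodes them as in a multiple-access channel and forwards them. This gives
\begin{equation}\label{DF}
C_R\ge\uC_1\triangleq C(\min\{s_1,s_\Sigma\}).
\end{equation}

\subsection{Adding a Lattice Layer}
We use three known coding results.
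\begin{itemize}
\item If $r<\frac12\log(\frac12+q)$, there are dithered nested-lattice codes of rate $r$ and power $q$, with messages in a finite abelian group, such that the sum of two messages can be decoded from $x_1+x_2+z$, where $z$ is unit-variance Gaussian noise \cite{Wilson,Nam}. For each $\delta>0$, the probability that $\|x_1+x_2+z\|^2>n(1+2q+\delta)$ vanishes \cite{OE}.
\item Gaussian codebooks with nearest-neighbor decoding achieve the Gaussian multiple-access rates for noise variance $\nu$ under any independent additive noise whose energy exceeds $n(\nu+\delta)$ with vanishing probability for each $\delta>0$ \cite{Lap}.
\item For $0\le\theta\le s_2$, superposition coding delivers any rate below $C(s_2)-C(\theta)$ to both users 1 and 2, and any further rate below $C(\theta s_1/s_2)$ to user 1 \cite{EK}.
\end{itemize}

\begin{theorem}\label{T:lower}
Assume \eqref{cond}. For $1\le w\le s_2+\frac12$, we have $C_R\ge\uC_2(w)$, where
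\[
\uC_2(w)=\frac12\log\Big(w\,\min\Big\{\frac{s_\Sigma+w+\frac12}{2},\ w+(1+s_2-w)\frac{s_1}{s_2}\Big\}\Big).
\]
Moreover, $\uC_2(w)\ge\log w$.
\end{theorem}
\begin{IEEEproof}
Let $q=w-\frac12$ and $\theta=(1+s_2)/w-1$. Then $q\le s_2$ and $0\le\theta\le s_2$.

In the uplink, users 1 and 2 send lattice codewords of rate $r<\frac12\log w$ intended for each other. Both are scaled to arrive with power $q$, which \eqref{cond} allows. The users in $\K$ use all their remaining power for independent Gaussian codewords intended for user 1. These arrive with total power $s_\Sigma-q$ and have total rate $r'$. The relay first decodes the Gaussian codewords, treating the lattice signals as noise, which succeeds if $r'<C((s_\Sigma-q)/(2w))$. It subtracts them and decodes the sum of the two lattice messages.

In the downlink, the relay sends this sum to users 1 and 2, which is possible because $C(s_2)-C(\theta)=\frac12\log w$. It superimposes the other messages for user 1, which requires $r'<C(\theta s_1/s_2)$. Users 1 and 2 then subtract their own messages from the sum. The sum-rate $2r+r'$ can thus approach
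\[
\log w+\min\Big\{C\Big(\frac{s_\Sigma-q}{2w}\Big),\,C\Big(\frac{\theta s_1}{s_2}\Big)\Big\}=\uC_2(w),
\]
and the minimum on the left is nonnegative.
\end{IEEEproof}

We will set $w=\lambda(1+s_2)$ with $\lambda\in\{\frac12,\frac34\}$. Both choices are admissible when $s_2\ge1$, and they give
\begin{equation}\label{lam}
e^{2\uC_2(w)}\ge\lambda(1+s_2)\min\Big\{\frac{1+s_\Sigma}2,\ \lambda(1+s_2)+(1-\lambda)s_1\Big\}.
\end{equation}

\section{Bounding the Gap between the Upper and Lower Bounds}\label{S:gap}
\begin{theorem}\label{T:main}
For every $K\ge2$, every $P$, and all gains satisfying \eqref{cond}, in particular all reciprocal gains,
\[
\max\Big\{\oC_N-\frac12\log\frac{32}{e},\ \frac{\oC_N}4\Big\}\le C_R\le C_N\le\oC_N .
\]
The additive gap is less than $1.78$ bits. If $s_1=s_2$, it can be replaced by $1$ bit.
\end{theorem}

The upper bound is Theorem~\ref{T:upper}. The following three subsections prove the remaining claims.

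\subsection{Multiplicative Gap}
If $s_1\le s_\Sigma$, then $\oC_1\le4C(s_1)=4\uC_1$. Otherwise, put $x=s_\Sigma\ge s_2$, so that $\uC_1=C(x)$.

For $x\ge1$, we have $\frac4e(1+3x)\le2(1+3x)\le(1+x)^3$, and so $\oC_3\le4C(x)$. For $x\le1$, we have $\oC_4\le C(3x)+x/2\le4C(x)$. The last step holds because $4\log(1+x)-\log(1+3x)-x$ vanishes at $0$ and has derivative $\frac{5x-3x^2}{(1+x)(1+3x)}\ge0$.

\subsection{Additive Gap}
\subsubsection{Case $s_2<1$}
We compare with $\uC_1$, which equals $C(s_\Sigma)$ or $C(s_1)$. Since
\[
e^{2(\oC_3-C(s_\Sigma))}=\frac4e(1+3s_2)\le\frac{16}e,\qquad
e^{2(\oC_2-C(s_1))}=(1+2s_2)\Big(1+\frac{2s_2}{1+s_1}\Big)\le6,
\]
the gap is at most $\frac12\log6<\frac12\log\frac{32}e$.

\subsubsection{Case $s_2\ge1$}
We use \eqref{lam} with $\lambda=\frac34$. If the first term attains the minimum, then
\[
e^{2(\oC_3-\uC_2)}\le\frac{\frac4e(1+3s_2)(1+s_\Sigma)}{\frac38(1+s_2)(1+s_\Sigma)}\le\frac{32}e .
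\]
If the second term attains it, then
\[
e^{2(\oC_2-\uC_2)}\le\frac{(1+2s_2)(1+s_1+2s_2)}{\frac3{16}(1+s_2)(3+3s_2+s_1)}\le\frac{32}3<\frac{32}e .
\]

\subsection{Equally Strong Users}
Let $s_1=s_2$, so that $\oC_1=\log(1+2s_2)$. If $s_2\ge\frac12$, then $w=s_2+\frac12$ gives $\uC_2(w)\ge\oC_1-\log2$. If $s_2<\frac12$, then $\oC_1<\log2$. This completes the proof of Theorem~\ref{T:main}.

\section{The Restricted Channel}\label{S:restr}
Without adaptation, the expression \eqref{C0} is itself an upper bound.

\begin{theorem}\label{T:restr}
Under \eqref{cond}, for every $K\ge2$,
\[
C_0-\log2\le C_R\le C_0,\qquad C_N\le C_0+\tfrac12\log6 .
\]
\end{theorem}
\begin{IEEEproof}
If $s_2<1$, then $C_0-\uC_1\le\frac12\log2$. If $s_2\ge1$, then \eqref{lam} with $\lambda=\frac12$ gives $e^{2\uC_2}\ge\frac14e^{2C_0}$. This proves the lower bound. The bound on $C_N$ follows from $\oC_2\le C(s_2)+C(s_1)+\frac12\log6$ and $\oC_3\le C(s_2)+C(s_\Sigma)+\frac12\log\frac{12}e$.

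For the upper bound on $C_R$, split the messages into $M_<=(M_{jk})_{j<k}$ and $M_>=(M_{jk})_{j>k}$. With restricted encoders, $X_r$ is independent of the downlink noises. A user can therefore decode from any output at least as strong as its own, by adding noise to it.

Apply Fano's inequality with the output $Y_2$ to users $K,K-1,\dots,2$ in turn. Each time, condition on $M_>$ and on the messages of $M_<$ already treated. Together these include $M_k$ when user $k$ is reached. By the chain rule,
\[
n\Big(\sum_{j<k}R_{jk}-\epsilon_n\Big)\le I(M_<;Y_2|M_>)\le nC(s_2).
\]
The same argument with $Y_1$ and users $1,\dots,K-1$ gives $n(\sum_{j>k}R_{jk}-\epsilon_n)\le I(M_>;Y_1|M_<)$. This is at most $nC(s_1)$. It is also at most $I(M_>;Y_r|M_<)\le nC(s_\Sigma)$, because $M_<$ determines $X_1$ and the inputs $X_2,\dots,X_K$ are independent.
\end{IEEEproof}

\begin{remark}
Neither bound of \cite{CSA} is within a universal constant of the sum-capacity. For equal gains and $P\to\infty$, the upper bound there exceeds $\oC_1$ by $\frac32\log_2(K-1)-1$ bits. The lower bound there is at most $2C(s_2)$. If $h_2=\dots=h_K$, $s_1\ge s_\Sigma$ and $P\to\infty$, Theorem~\ref{T:restr} shows that it is at least $\frac12\log_2(K-1)-1$ bits too low.
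\end{remark}

\section{Extension: Broadcasting with Feedback}\label{S:ext}
Lemmas~\ref{L:couple} and~\ref{L:fano} use only one property of the relay, namely that $X_{ri}$ is a function of $H_{i-1}$. They therefore apply when the relay itself holds one message for each user and receives noiseless feedback. In that case the $M_k$ are empty.

\begin{corollary}
Consider a Gaussian broadcast channel with independent noises, noiseless feedback from all receivers, and largest SNR $s_1$. For any number of receivers, its sum-capacity is at most
\[
\inf_{0<t<1}\frac{C(s_1/t)}{1-t}\le C(s_1)+\frac12\log\big(2+C(s_1)\big)+2 .
\]
\end{corollary}
\begin{IEEEproof}
Take $U=T$, $\tau^2=tP/s_1$ and $p=1-t$. The messages requested by different receivers are now disjoint. Lemmas~\ref{L:shearer} and~\ref{L:fano}, with \eqref{budget} and \eqref{Tcap}, give
\[
n(R_\Sigma-\epsilon_n)\le I(M;T)+\frac1p\sum_kJ_k(T)\le\frac{nC(s_1/t)}{1-t}.
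\]
For the second inequality, set $t=1/(2+C(s_1))$ and use $C(s_1/t)\le C(s_1)+\frac12\log\frac1t$.
\end{IEEEproof}

\begin{remark}
The double-logarithmic term cannot be removed. For equal gains, the linear code of \cite{LQG} achieves $C(\phi s_1)$, where $\phi\in[1,K]$ solves $(1+s_1\phi)^{K-1}=(1+s_1\phi(K-\phi)/K)^K$. This equation implies $\phi\ge K(1-(1+s_1)^{-1/K})$, and the right side tends to $\log(1+s_1)$ as $K\to\infty$. Feedback thus has an unbounded gain for one-way traffic, whereas by Theorem~\ref{T:main} it has a bounded gain for the sum-rate of the Y-channel.
\end{remark}

\section{Conclusion}
The sum-capacity of the $K$-user Y-channel has been determined within $1.78$ bits and within a factor of 4, uniformly in $K$. A non-adaptive scheme with two layers attains both guarantees. We do not claim that these constants are optimal, and the exact sum-capacity is unknown even for $K=2$. The upper bounds hold for all non-reciprocal channels, but we have matched them only under \eqref{cond}.

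\appendices
\section{Proof of Lemma~\ref{L:transport}}\label{A:transport}
Write $Y=\varphi_V(G)$. Since the conditional density is positive, $\varphi_V$ is increasing and locally absolutely continuous. A change of variables, Jensen's inequality and Gaussian integration by parts give
\[
h(Y|V)-h(G)=\E[\log\varphi_V'(G)]\le\log\E[\varphi_V'(G)]=\log\E[GY].
\]
This is (a).

For (b), the pair $(G,N)$ is independent of $V$, so $B$ is as claimed. Let $\iota=I(Y;V)$ and $W=Y-\sigma B$. Part (a) gives $\E[GY]\ge e^{-\iota}\ge1-\iota$, and hence
\[
\E[W^2]=1+\sigma^2-2\sigma^2\E[GY]\le1-\sigma^2+2\sigma^2\iota .
\]
Given $V$, the variables $Y$ and $G$ determine each other. Thus $I(Y;B|V)=I(G;B)=-\frac12\log(1-\sigma^2)$, and
\[
h(W|B,V)=h(Y|B,V)=\tfrac12\log\big(2\pi e(1-\sigma^2)\big)-\iota .
\]
Bounding $h(W)$ by the Gaussian entropy, we obtain
\[
I(W;B,V)\le\iota+\frac12\log\Big(1+\frac{2\sigma^2\iota}{1-\sigma^2}\Big)\le\frac{\iota}{1-\sigma^2}.
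\]

\section{Proof of Lemma~\ref{L:couple}}\label{A:couple}
Let $U_i=(T_{i+1},\dots,T_n,\Gamma)$, so that $U_0=U$ and $U_n=\Gamma$. Under the true law, $B_i$ is independent of $(H_{i-1},U_i)$, and $X_{ri}$ is a function of $H_{i-1}$.

\subsection{One Time Step}
Draw $(H_i,U_i)$ from the true law. Given $H_i$, the vector $U_i$ is either empty or has a positive density, since every coordinate contains independent Gaussian noise. By Bayes' rule, $Z_{ki}$ has a positive density given $(H_{i-1},U_i)$.

Apply Lemma~\ref{L:transport}(b) with $Y=Z_{ki}$, $V=(H_{i-1},U_i)$ and $\sigma=\tau g_k$. Call the resulting Gaussian variable $\widetilde B_i$, and set $T_i=X_{ri}+\tau\widetilde B_i$. This defines a law $\mathsf Q_i$ of $(H_i,U_{i-1})$ with three properties.
\begin{enumerate}
\item The pair $(H_i,U_i)$ has its true law, by construction.
\item The pair $(H_{i-1},U_{i-1})$ has its true law, because $\widetilde B_i\sim\mathcal N(0,1)$ is independent of $(H_{i-1},U_i)$.
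\item We have $W_{ki}=Z_{ki}-\sigma\widetilde B_i$, and $(H_{i-1},U_{i-1})$ is equivalent to $(H_{i-1},U_i,\widetilde B_i)$. Hence
\begin{equation}\label{step}
I_{\mathsf Q_i}(W_{ki};H_{i-1},U_{i-1})\le\frac1p\,I(Z_{ki};H_{i-1},U_i)\le\frac1p\,I(Z_{ki};H_{i-1},U),
\end{equation}
where the last two terms are computed under the true law.
\end{enumerate}

\subsection{Gluing the Steps}
Define $\mathsf P_k$ as follows. Draw $(M,U)=(H_0,U_0)$ from the true law. Then, for $i=1,\dots,n$, draw all the noises at time $i$ from their conditional law under $\mathsf Q_i$ given $(H_{i-1},U_{i-1})$, using no other information.

Suppose that $(H_{i-1},U_{i-1})$ has its true law under $\mathsf P_k$. By property 2, $(H_i,U_{i-1})$ then has law $\mathsf Q_i$. By property 1, $(H_i,U_i)$ has its true law. Induction up to $i=n$ proves (i).

For (ii), note that $(M,W_k^{i-1})$ is a function of $(H_{i-1},U)$. By construction, $W_{ki}$ depends on $(H_{i-1},U)$ only through $(H_{i-1},U_{i-1})$. Therefore
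\[
I_k(W_k;M,U)\le\sum_iI_k(W_{ki};M,U,W_k^{i-1})\le\sum_iI_k(W_{ki};H_{i-1},U_{i-1})\le\frac{J_k(U)}p,
\]
where the last step is \eqref{step}.

\section{Proof of Lemma~\ref{L:joint}}\label{A:joint}
For $k\in\K$, write $d_k=M_{1k}$ and $u_k=M_{k1}$. Let $c_k^+$ be the messages that user $k$ sends to other users in $\K$, and $c_k^-$ the messages that it receives from them. Thus $M_k=(u_k,c_k^+)$. Let $d$, $u$ and $c$ be the three classes of messages, with total rates $R_d$, $R_u$ and $R_c$. Note that $d=M_1$ is part of $V$, and that $U$ is a function of $V$ and of noise independent of $H_n$. Define
\[
\Lambda=\sum_{k\in\K}I(c_k^+;V|u),\qquad J^*=I(Z_\K;V,M).
\]
The chain rule gives $A=I(u,c;V)+J^*$. All sums over $k$ below are over $\K$.

\subsection{Downlink}
Apply Lemma~\ref{L:fano} twice to each $k\in\K$, with $M_\A=(d_k,c_k^-)$ and with $M_\A=d_k$. Since $2/p=3$, the sum of these inequalities is
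\[
n(2R_d+R_c-\epsilon_n)+2\sum_k\Delta_k\le\sum_kI(u_k,d_k,c_k^+,c_k^-;U)+\sum_kI(u_k,d_k,c_k^+;U)+3J(U).
\]
By Lemma~\ref{L:shearer}, the first sum on the right is at most $I(M;U)+I(c;U)$. For the second, data processing gives
\[
I(c_k^+;U|u_k,d_k)\le I(c_k^+;U,u,d)\le I(c_k^+;V|u).
\]
With Lemma~\ref{L:shearer}, that sum is therefore at most $I(u,d;U)+\Lambda$. Also, $I(c;U)+I(u,d;U)\le I(M;U)$ by independence. Hence
\begin{equation}\label{dl}
n(2R_d+R_c-\epsilon_n)+2\sum_k\Delta_k\le2I(M;U)+3J(U)+\Lambda .
\end{equation}

\subsection{Uplink}
The pair $(M_1,Y_1)$ is a function of $V$, so $n(R_u-\epsilon_n)\le I(u;V)$. For $k\in\K$, the output $Y_k$ is a function of $(V,Z_k)$. By Fano's inequality, $n$ times the rate of $c_k^-$ is, up to $n\epsilon_n$, at most
\[
I(c_k^-;V,Z_k|u,c_k^+)\le I(c_k^-;V|u,c_k^+)+I(Z_k;V,M).
\]
Add $I(c_k^+;V|u)$ to both sides and sum over $k$. Lemma~\ref{L:shearer}, applied to the variable $(V,u)$, and the independence of the $Z_k$ give
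\[
n(R_c-\epsilon_n)+\Lambda\le\sum_kI(c_k^+,c_k^-;V|u)+\sum_kI(Z_k;V,M)\le2I(c;V|u)+J^*.
\]
Adding twice the bound on $R_u$,
\begin{equation}\label{ul}
n(2R_u+R_c-\epsilon_n)+\Lambda\le2I(u,c;V)+J^*=2A-J^*.
\end{equation}

\subsection{Combining the Two}
The history $H_{i-1}$ is a function of $(V,M,Z_\K^{i-1})$. Indeed, these variables determine all inputs up to time $i-1$, and hence also $Z_r^{i-1}$. By data processing,
\[
J(U)\le\sum_iI(Z_{\K i};U,H_{i-1})\le\sum_iI(Z_{\K i};V,M,Z_\K^{i-1})=J^*.
\]
Now add \eqref{dl} and \eqref{ul}. The term $\Lambda$ cancels, and $3J(U)-J^*\le2J(U)$. Dividing by 2,
\[
n(R_\Sigma-\epsilon_n)+\sum_k\Delta_k\le I(M;U)+J(U)+A .
\]
Together with \eqref{budget}, this is \eqref{joint}.

\section{Proof of Lemma~\ref{L:up}}\label{A:up}
\subsection{The Bound $\oC_4$}
Take $U=T$ in Lemma~\ref{L:joint}. By \eqref{Tcap}, $n(R_\Sigma-\epsilon_n)\le nC(3s_2)+A$. The pairs $(M_k,Z_k)$, $k\in\K$, are independent of each other and of $V_0$. Given $V_{i-1}$ and all these pairs except the $k$th, every input at time $i$ other than $X_{ki}$ is known. Hence
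\[
A\le\sum_{k\in\K}I\big(M_k,Z_k;V\,\big|\,(M_j,Z_j)_{j\in\K\setminus\{k\}}\big)
\le\sum_{k\in\K}\sum_i[h(h_kX_{ki}+Z_{ri})-h(Z_{ri})]\le n\sum_{k\in\K}C(h_k^2P).
\]

\subsection{The Bound $\oC_3$}
Let $G_i$ be the Gaussianization of $Y_{ri}$ given $V_{i-1}$. The conditional density is positive because of the noise $Z_{ri}$. Let
\[
\Gamma_i=(G_i+N_i)/\sqrt2,
\]
where the $N_i$ are i.i.d.\ $\mathcal N(0,1)$ and independent of everything else. Since $G_i$ is independent of $V_{i-1}$, the variable $\Gamma_i\sim\mathcal N(0,1)$ is independent of $(T^i,\Gamma^{i-1})$. Define
\[
\rho_r=\frac1n\sum_i\E[G_iZ_{ri}],\qquad\rho_k=\frac1{n\sqrt P}\sum_i\E[G_iX_{ki}],\qquad x=\rho_r^2+\sum_{k\in\K}\rho_k^2 .
\]
We bound the terms of \eqref{joint} in turn.

First, as in \eqref{Tcap},
\begin{equation}\label{e1}
I(H_n;U)\le\sum_i\big[h(T_i)+h(\Gamma_i)-h(\tau B_i)-h(N_i/\sqrt2)\big]\le nC(3s_2)+\frac n2\log2 .
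\end{equation}

Second, $A=\sum_i[h(Y_{ri}|V_{i-1})-h(Z_{ri})]$. We have $\E[G_iX_{1i}]=0$, because $X_{1i}$ is a function of $V_{i-1}$. Lemma~\ref{L:transport}(a), Jensen's inequality and the Cauchy--Schwarz inequality give
\begin{equation}\label{e2}
\frac An\le\frac1n\sum_i\log\E[G_iY_{ri}]\le\log\Big(\rho_r+\sum_{k\in\K}h_k\sqrt P\,\rho_k\Big)\le C(s_\Sigma)+\frac12\log x .
\end{equation}

Third, let $S$ be $Z_{ri}$ or $X_{ki}$, and put $\kappa=(\E[S\Gamma_i])^2/\E[S^2]$, with $0/0=0$. The best linear estimate of $\Gamma_i$ from $S$ has mean-square error $1-\kappa$. Hence
\begin{equation}\label{e3}
I(S;\Gamma_i)\ge-\frac12\log(1-\kappa)\ge\frac\kappa2=\frac{(\E[SG_i])^2}{4\,\E[S^2]} .
\end{equation}
It follows that $J_r(U)\ge\sum_iI(Z_{ri};\Gamma_i)\ge n\rho_r^2/4$.

Under $\mathsf P_k$, the sequence $U$ has its true law, so $\Gamma_i$ is still independent of $(T^i,\Gamma^{i-1})$. The input $X_{ki}$ is a function of $(M_k,W_k,T^{i-1})$, and the pair $(X_{ki},\Gamma_i)$ has its true law by Lemma~\ref{L:couple}(i). Therefore
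\[
\Delta_k\ge\sum_iI_k(M_k,W_k;\Gamma_i|T^i,\Gamma^{i-1})
=\sum_iI_k(M_k,W_k,T^i,\Gamma^{i-1};\Gamma_i)\ge\sum_iI(X_{ki};\Gamma_i)\ge\frac{n\rho_k^2}4 .
\]
The last step uses \eqref{e3}, the Cauchy--Schwarz inequality and the power constraint.

Substituting these estimates, \eqref{e1} and \eqref{e2} into \eqref{joint}, we obtain
\[
R_\Sigma-\epsilon_n\le C(3s_2)+C(s_\Sigma)+\frac12\log(2x)-\frac x4 .
\]
The right side is largest at $x=2$, where it equals $\oC_3$.

\end{document}
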